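\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\M{\mathscr{M}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\m{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
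\newcommand\fc{\mathfrak{c}}
\newcommand\fj{\mathfrak{j}}
\newcommand\fQ{\mathfrak{Q}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\begin{abstract}
We show that every integral domain of burden $n$ is the preimage of a nilpotent-by-finite subring of $T/I$, where $T$ is a definable overring of breadth at most $n$. An inp-minimal domain is divided, and either it is a valuation ring or it has finite index in the preimage of a finite subring of a quotient of a definable valuation ring. In a domain $R$ of dp-rank $n$, every prime ideal satisfies $\p^nR_\p\subseteq R$. Examples show that these statements are sharp.
\end{abstract}

\title{Integral Domains of Finite Burden}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A bound on a model theoretic rank often forces a field or a ring to be governed by a valuation. Johnson classified the dp-minimal fields \cite{Joh23a} and the fields of finite dp-rank \cite{Joh20b} in terms of henselian valuations. Outside NIP the role of dp-rank is played by burden, and structures of burden $1$ are called inp-minimal. Fields of finite burden form a much larger class, which contains for instance the pseudofinite fields.

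For domains, the subject began with the work of d'Elb\'ee and Halevi \cite{dH21}. They proved that a dp-minimal domain $R$ is divided, that its localizations at non-maximal primes are valuation rings, and that it is comparable with every externally definable valuation ring of its fraction field. They also showed that $R$ is a valuation ring exactly when its residue field is infinite or its maximal ideal is principal. Together with Johnson they later obtained a classification \cite{dHJ24}: a dp-minimal domain is a valuation ring or the preimage of a finite subring of $\OO/I$, for a dp-minimal valuation ring $\OO$. These proofs use NIP through Shelah expansions and connected components, and the classification also uses the list of dp-minimal fields.

In higher rank, valuation rings give way to domains of finite breadth. A domain has \emph{breadth at most $n$} if among any $n+1$ of its elements one lies in the ideal generated by the others, so the domains of breadth $1$ are the valuation rings. Johnson proved that a domain of dp-rank $n$ is a henselian local ring, and that it has breadth at most $n$ if its residue field is infinite \cite{Joh23b}. He also showed that the topology it induces has breadth at most $n$ \cite{Joh25}. When the residue field is finite, the ring itself can have infinite breadth, already in dp-rank $1$.

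We give a structure theorem for all domains of finite burden, assuming neither NIP nor anything about the residue fields. Call a ring \emph{nilpotent-by-finite} if it has a nilpotent ideal of finite index.

\begin{theorem*}
Let $R$ be an infinite integral domain of burden at most $n$, with fraction field $K$.
\begin{enumerate}
\item There are a definable overring $T$ of breadth at most $n$ and a nonzero definable ideal $I$ of $T$ such that $R$ is the preimage of a nilpotent-by-finite subring of $T/I$. For every non-maximal prime $\p$, the ring $R_\p$ has breadth at most $n$.
\item $R$ has a canonical $\emptyset$-definable overring $\OO$ which is an intersection of at most $n$ definable valuation rings. Each localization of $R$ at a maximal ideal is dominated by one of them.
\item If $n=1$ then $R$ is divided. Either $R$ is a valuation ring, or it has finite index in the preimage of a finite subring of $\OO/I$, for a proper definable ideal $I$ of the valuation ring $\OO$.
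\item If $R$ is NIP then $\p^nR_\p\subseteq R$ for every prime $\p$, and $R$ has finite breadth if and only if its residue field is infinite or its maximal ideal is finitely generated.
\item If $W$ is a valuation ring of $K$ and $(K,R,W)$ is inp-minimal or has finite dp-rank, then $W$ is comparable with the integral closure of $R$.
\end{enumerate}
\end{theorem*}

\textit{(1)} is Theorem \ref{T:main} together with Corollary \ref{C:local}. It depends on \textit{(2)}, which is Theorem \ref{T:O}. \textit{(3)} is proved in Theorems \ref{T:divided} and \ref{T:inp}, \textit{(4)} in Theorem \ref{T:divided} and Proposition \ref{P:criteria}, and \textit{(5)} is Corollary \ref{C:compare}. From \textit{(3)} we get a short proof of the hard direction of \cite{dHJ24} that does not use the classification of dp-minimal fields (Remark \ref{R:dHJ}).

Section \ref{S:examples} shows that the theorem is sharp. The breadth $n$ in \textit{(1)} and the exponent $n$ in \textit{(4)} are attained. The words ``has finite index in'' cannot be replaced by ``is'' in \textit{(3)}. Finally, the direct analogue of \cite{dHJ24} fails in dp-rank $2$: in \textit{(1)} one cannot replace ``nilpotent-by-finite'' by ``finite'', even up to finite index.

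We do not determine which rings of the shape described in \textit{(1)} or \textit{(3)} have finite burden; that problem contains the classification of fields of finite burden. Also, we extend the residue field criterion of \cite{dH21} as an equivalence only under NIP. For inp-minimal domains Proposition \ref{P:criteria} gives a different criterion.

\subsection{Notation and Preliminaries}
Rings are commutative with identity, and carry the pure ring language unless stated otherwise. Definable means definable with parameters. A structure has burden at most $n$ if it has no inp-pattern of depth $n+1$ in one variable. In NIP theories burden and dp-rank agree, and \emph{dp-finite} means of finite dp-rank; see \cite{Sim15}.

For additive subgroups $A,B$ of a field $K$, we write $A:B=\{x\in K\mid xB\subseteq A\}$, and $AB$ for the group generated by the products. They are \emph{commensurable} if $A\cap B$ has finite index in both. A tuple in $K$ is \emph{irredundant} over a subring $T$ if none of its entries is in the $T$-span of the others. Clearing denominators, a domain has breadth at most $n$ if and only if its fraction field contains no irredundant $(n+1)$-tuple. In particular, passing to an overring does not increase the breadth. The maximal ideal of a valuation ring $V$ is denoted by $\m_V$.

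\emph{Until the end of Section \ref{S:overrings}, $R$ is an infinite domain of burden at most $n$ and $K=\Frac(R)$.}

\section{General Results}

\begin{fact}[{\cite[Section 2]{dH21}}]\label{F:dH}
The structure $(K,R)$ has burden at most $n$, and $R$ has at most $n$ maximal ideals. If $n=1$ then the prime ideals of $R$ are linearly ordered.
\end{fact}

Thus every definable overring of $R$ has burden at most $n$ and is semilocal. In a semilocal ring with Jacobson radical $J$, each maximal ideal has the form $\{x\mid ex\in J\}$ for some $e$, so it is definable.

Let $\fj$ be the intersection of the maximal ideals of finite index of $R$, with $\fj=R$ if there are none. It is a nonzero definable ideal of finite index. A prime ideal has infinite index if and only if it does not contain $\fj$.

\begin{definition}
Let $\fc$ be an ideal of $R$. We say that $R$ has \emph{breadth at most $r$ up to $\fc$} if for all $a_0,\dots,a_r\in K$ there is $i$ with $\fc a_i\subseteq\sum_{j\neq i}Ra_j$.
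\end{definition}

The next lemma is a variant for sums of the chain condition in \cite[Proposition 4.5]{CKS15}.

\begin{lemma}\label{L:N}
There is $N\geq1$ such that for all $a_0,\dots,a_n\in K$, one of the modules $\sum_{j\neq i}Ra_j$ has index at most $N$ in $\sum_jRa_j$. In particular, $R$ has breadth at most $n$ up to $\fj^N$.
\end{lemma}
\begin{proof}
The index in question is that of the ideal $I_i=\{x\in R\mid xa_i\in\sum_{j\neq i}Ra_j\}$. If there is no such $N$, then in an elementary extension we find a tuple for which every $I_i$ has infinite index. Choose $(x_{i,l})_{l<\omega}$ in $R$, distinct modulo $I_i$. The sets $x_{i,l}a_i+\sum_{j\neq i}Ra_j$ form an inp-pattern of depth $n+1$: the sets in one row are pairwise disjoint, and the path $f$ is realized by $\sum_ix_{i,f(i)}a_i$. This is a contradiction.

If $|R/I_i|\leq N$ then $\fj$ maps into the Jacobson radical of $R/I_i$, so $\fj^N\subseteq I_i$.
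\end{proof}

We fix this $N$ from now on.

\begin{corollary}\label{C:local}
If a multiplicative set $\Sigma\subseteq R\setminus\{0\}$ meets $\fj$, then $\Sigma^{-1}R$ has breadth at most $n$. This applies to the complement of a finite union of primes of infinite index, and so to $R_\p$ for every non-maximal prime $\p$.
\end{corollary}
\begin{proof}
Use Lemma \ref{L:N} and prime avoidance.
\end{proof}

\begin{lemma}\label{L:power}
Suppose that $R$ has breadth at most $r$ up to $cR$. Let $\Sigma\subseteq R\setminus\{0\}$ be a multiplicative set containing $c$, and let $\fQ$ be an ideal of $S=\Sigma^{-1}R$ contained in its Jacobson radical. If every element of $\fQ$ is integral over $R$, then $\fQ^r\subseteq R$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_r\in\fQ$. We choose $s_r,s_{r-1},\dots,s_1\in\Sigma$ in this order, and write $u_j=y_j/s_j$. Given $s_{j+1},\dots,s_r$, the ring
\[C_j=R[y_1,\dots,y_r,u_{j+1}/c,\dots,u_r/c]\]
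is a finitely generated $R$-submodule of $S$. Choose $s_j$ with $s_jc^{-1}C_j\subseteq R$.

Put $z_j=u_1\cdots u_j$ for $0\leq j\leq r$, so that $z_0=1$. For some $j$ we have $cz_j=\sum_{i\neq j}\rho_iz_i$ with $\rho_i\in R$. Moving the terms with $i>j$ to the left gives
\[(1-w)z_j=c^{-1}\sum_{i<j}\rho_iz_i,\qquad\text{where }w=c^{-1}\sum_{i>j}\rho_iu_{j+1}\cdots u_i\in\fQ.\]
As $w\neq1$, we have $j\geq1$, and $w\in C_j$. The inverse of $1-w$ lies in $1+\fQ$, so it is integral over $C_j$, and hence $1-w$ is a unit of $C_j$. Multiplying the equation by $(1-w)^{-1}s_1\cdots s_j\,y_{j+1}\cdots y_r$, we get $y_1\cdots y_r\in s_jc^{-1}C_j\subseteq R$.
\end{proof}

We will also use the following elementary relative of the theorem of Schlichting and Bergman--Lenstra \cite{BL89}.

\begin{lemma}\label{L:cyclic}
Let $M$ be an $R$-module whose cyclic submodules have at most $m$ elements. Then there are a submodule $M_0$, generated by at most $m^2$ elements, and an ideal $I$ of index at most $m$, such that $IM\subseteq M_0$.
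\end{lemma}
\begin{proof}
We argue by induction on $m$, the case $m=1$ being trivial. Try to choose $z_1,\dots,z_m\in M$ so that each generates a module of size $m$ modulo the previous ones. If this fails, apply the induction hypothesis to the quotient of $M$ by the elements already chosen.

Otherwise the sum of the $Rz_i$ is direct. If $z\in M$ and $Rz\cap Rz_i=0$, then $\Ann(z+z_i)=\Ann(z)\cap\Ann(z_i)$ has index at most $m$, and so $\Ann(z_i)\subseteq\Ann(z)$. In particular all the $z_i$ have the same annihilator $I$. Any $Rz$ has fewer than $2^m$ elements, so it meets some $Rz_i$ trivially. Hence $IM=0$.
\end{proof}

\section{Definable Valuation Overrings}
The integral closure of $R$ is the union of the rings $A:A$, as $A$ ranges over the nonzero finitely generated submodules of $K$. When $R$ has a finite residue field this ring may be far from a valuation ring. We enlarge it by allowing submodules of finite index.

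\begin{definition}
Let $\cA$ be the set of $R$-submodules of $K$ which have finite index in some nonzero finitely generated $R$-submodule of $K$. Put
\[\OO=\bigcup_{A\in\cA}(A:A).\]
\end{definition}

Since $R$ is infinite, the members of $\cA$ are nonzero. If $\fj=R$ then there are no nonzero finite $R$-modules, and $\OO$ is the integral closure of $R$.

\begin{lemma}\label{L:ring}
The rings $A:A$, for $A\in\cA$, form a directed family. Hence $\OO$ is an overring of $R$.
\end{lemma}
\begin{proof}
Let $A,B\in\cA$ have finite index in the finitely generated modules $A_1,B_1$, and put $D=A:A$ and $D'=B:B$. The $D$-module $E=AB_1$ and the $D'$-module $E'=A_1B$ both have finite index in $A_1B_1$. The $D'$-module $F=D'(E\cap E')$ lies between $E\cap E'$ and $E'$. It is therefore equal to $\sum_{z\in Z}z(E\cap E')$ for a finite set $Z\subseteq D'$, and so it has finite index in the finitely generated module $C=\sum_{z\in Z}zA_1B_1$. Now
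\[F\subseteq DF\subseteq\sum_{z\in Z}zE\subseteq C.\]
Thus $DF$ belongs to $\cA$, and it is stable under both $D$ and $D'$.
\end{proof}

\begin{lemma}\label{L:definable}
The ring $\OO$ is $\emptyset$-definable. If $n=1$, then $[R+Rx:R]\leq N$ for every $x\in\OO$.
\end{lemma}
\begin{proof}
Let $A\in\cA$ have finite index in the finitely generated module $A_1$. Put $D=A:A$ and $M=DA_1$. The ideal $I_0=\Ann(A_1/A)$ has finite index and annihilates $M/A$. For a group $C$ commensurable with $A$, let
\[\vol(C)=[C:C\cap A]\,/\,[A:C\cap A],\]
so that $\vol(C)=[C:C']\vol(C')$ when $C'$ has finite index in $C$.

Consider the submodules $C\subseteq M$ which are commensurable with $A$ and generated by $n$ elements. There is one, by repeated use of Lemma \ref{L:N} on the generators of $A_1$. The numerator of $\vol(C)$ is at most $[R:I_0]^n$, so we can choose $C$ with $\vol(C)$ maximal. For $z\in M$, the module $C+Rz$ is commensurable with $A$, and by Lemma \ref{L:N} it has an $n$-generated submodule of index at most $N$. By maximality,
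\[[C+Rz:C]\leq N\qquad\text{for all }z\in M.\]
If $n=1$ then $C=Ra$, and taking $z=xa$ for $x\in D$ gives the second assertion.

Apply Lemma \ref{L:cyclic} to $M/C$. We get a module $C_1$ with $C\subseteq C_1\subseteq M$, generated by $g=n+N^2$ elements, and an ideal $I$ of index at most $N$ with $IM\subseteq C_1$. The $D$-module
\[A'=\bigcap_{0\neq z\in D}z^{-1}C_1\]
lies between $IC_1$ and $C_1$. So it has index at most $N^g$ in $C_1$, and it is the intersection of $C_1$ with at most $N^g$ groups of the form $z^{-1}C_1$. The modules admitting such a description, for some nonzero $g$-generated $C_1$, form a $\emptyset$-definable subfamily $\cA_0$ of $\cA$. As $D\subseteq A':A'$, we conclude that $\OO=\bigcup_{A'\in\cA_0}(A':A')$.
\end{proof}

\begin{lemma}\label{L:polynomial}
Let $x\in K$ be non-integral over $R$. Then there is a monic $f\in\Z[X]$, of degree $e\geq1$, such that $x^j/f(x)\in\OO$ for $0\leq j\leq e$.
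\end{lemma}
\begin{proof}
Let $f_0=X$ and $f_{i+1}=1+f_0\cdots f_i$. These monic polynomials are pairwise comaximal in $\Z[X]$, and none vanishes at $x$. We use the same symbols for their values at $x$. Put $L_d=R+Rx+\dots+Rx^d$.

Apply Lemma \ref{L:N} to the tuples $(f_0^{-m},\dots,f_n^{-m})$. There is $i$ such that, for infinitely many $m\geq1$, the ideal
\[J_m=\Big\{\rho\in R\ \Big|\ \rho f_i^{-m}\in\sum_{j\neq i}Rf_j^{-m}\Big\}\]
has index at most $N$. Let $f=f_i$, $e=\deg f$ and $h=\prod_{j\leq n,\,j\neq i}f_j$. Then $J_mh^m\subseteq f^mL_d$ for some $d$. Since $f^m$ and $h^m$ are comaximal in $\Z[X]$, we get $J_m\subseteq f^mL_{d(m)}$ for some $d(m)$. Hence the decreasing ideals $R\cap f^mR[x]$ all have index at most $N$, and so does their intersection $I$.

As $f$ is monic, the $R$-module $L_{d+e}/fL_d$ is generated by $1,x,\dots,x^{e-1}$. So the natural maps
\[L_{d+e}/fL_d\longrightarrow L_{d+e+1}/fL_{d+1}\]
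are surjective. Fix $m\geq1$ with $J_m$ of finite index. For large $d$ these modules are annihilated by $J_m$, hence finite. Therefore the maps are bijective from some $d_0$ on. Their direct limit is $R[x]/fR[x]$, so $L_{d+e}\cap fR[x]=fL_d$ for $d\geq d_0$. By induction,
\[L_{d_0+me}\cap f^mR[x]=f^mL_{d_0}\qquad\text{for all }m.\]

The module $M=\bigcup_mf^{-m}L_{d_0+me}$ is stable under $x^j/f$ for $0\leq j\leq e$. By the last equation and the definition of $I$, we have $IL_{d_0}\subseteq IM\subseteq L_{d_0}$. Thus $IM\in\cA$, and $x^j/f\in IM:IM$.
\end{proof}

\begin{theorem}\label{T:O}
The ring $\OO$ is $\emptyset$-definable and has at most $n$ maximal ideals. Its localizations at these are definable valuation rings. For every maximal ideal $\M$ of $R$, one of them dominates $R_\M$.
\end{theorem}
\begin{proof}
The definability statements and the bound follow from Lemmas \ref{L:ring} and \ref{L:definable} and Fact \ref{F:dH}.

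Let $W$ be the localization of $\OO$ at a maximal ideal, and let $x\in K\setminus\OO$. Then $x$ is not integral over $R$. Let $y_j=x^j/f(x)\in\OO$ be as in Lemma \ref{L:polynomial}. Some $\Z$-linear combination of $y_0,\dots,y_e$ equals $1$, so some $y_j$ is a unit of $W$. If $j<e$ then $x=y_{j+1}/y_j\in W$, and if $j=e$ then $x^{-1}=y_{e-1}/y_e\in W$. So $W$ is a valuation ring.

It remains to show that $\M\OO\neq\OO$. Otherwise, by Lemma \ref{L:ring}, $A=\fb A$ for some $A\in\cA$ and some finitely generated ideal $\fb\subseteq\M$. Take a finitely generated $A_1$ and $k$ with $\fj^kA_1\subseteq A\subseteq A_1$. Let $V$ be any valuation ring of $K$ dominating $R_\M$, and write $\fb V=\pi V$ with $0\neq\pi\in\M$. Since $\pi\in\fj V$,
\[\pi^kA_1V\subseteq AV=\pi^{k+1}AV\subseteq\pi^{k+1}A_1V.\]
This is impossible, because $A_1V$ is nonzero and principal and $\pi\in\m_V$.
\end{proof}

\section{Inp-Minimal and Dp-Finite Domains}

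\begin{fact}[{\cite[Theorem 1.3 and Section 3]{Joh23b}}]\label{F:Joh}
A dp-finite domain is a henselian local ring, and its prime ideals are linearly ordered.
\end{fact}

In this section $R$ is inp-minimal (and $n=1$) or dp-finite. By Facts \ref{F:dH} and \ref{F:Joh}, $R$ is local, say with maximal ideal $\M$. For the same reason $\OO$ is local, so it is a valuation ring dominating $R$.

Recall that a domain is \emph{divided} if $\p R_\p=\p$ for every prime $\p$.

\begin{theorem}\label{T:divided}
For every prime $\p$ of $R$ we have $\p^nR_\p\subseteq R$. In particular, inp-minimal domains are divided.
\end{theorem}
\begin{proof}
We may assume that $\p\neq\M$. The primes of every elementary extension of $R$ are linearly ordered. As in \cite[Section 2]{dH21}, compactness gives $m$ such that $a^m\in bR$ or $b^m\in aR$ for all $a,b\in R$. For $a\in\p$ and $b=s^m$ with $s\notin\p$, this yields $(a/s)^m\in R$. So every element of $\p R_\p$ is integral over $R$. Now apply Lemma \ref{L:power} with $c\in\fj^N\setminus\p$.
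\end{proof}

\begin{theorem}\label{T:inp}
Suppose that $R$ is inp-minimal and not a valuation ring. Then $R$ is commensurable with a proper definable ideal $I$ of $\OO$. Thus $R$ has finite index in $R+I$, which is the preimage of a finite subring of $\OO/I$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:N}, $\fj\neq R$, so $R/\M$ is finite. By Lemma \ref{L:definable}, the cyclic submodules of $\OO/R$ have at most $N$ elements. Lemma \ref{L:cyclic} gives a module $C$ with $R\subseteq C\subseteq\OO$ and $C/R$ finite, and an ideal $J$ of finite index in $R$ with $J\OO\subseteq C$. Put $I=\m_\OO\cap(C:\OO)$. This is a proper definable ideal of $\OO$, and $J\cap\M\subseteq I\subseteq C$.
\end{proof}

\begin{remark}\label{R:dHJ}
Suppose that $R$ is moreover NIP. The groups $\{y\in I\mid xy\in R\}$, for $x\in\OO$, are uniformly definable and have index at most $[I:I\cap R]$ in $I$. By the Baldwin--Saxl condition \cite[Theorem 2.13]{Sim15}, their intersection has finite index in $I$. It is an ideal of $\OO$ contained in $R$. So we may take $I\subseteq R$, which is the description of dp-minimal domains in \cite{dHJ24}.
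\end{remark}

\begin{fact}[{\cite[Theorem 5.1]{AJ24}}]\label{F:AJ}
If a non-trivially valued NIP henselian field has a finite residue field of characteristic $p$, then it has characteristic $0$ and the interval $[0,v(p)]$ of its value group is finite.
\end{fact}

\begin{proposition}\label{P:criteria}
\leavevmode
\begin{enumerate}
\item Let $R$ be inp-minimal and not a field. Then $R$ is a valuation ring if and only if $\M:\M=R$. This is the case if $\M$ is principal or $R/\M$ is infinite.
\item Let $R$ be dp-finite. Then $R$ has finite breadth if and only if $R/\M$ is infinite or $\M$ is finitely generated.
\end{enumerate}
\end{proposition}
\begin{proof}
If $R/\M$ is infinite then $R$ has breadth at most $n$, by Lemma \ref{L:N}. Every non-trivial valuation ring satisfies $\M:\M=R$, and so does every local domain whose maximal ideal is nonzero and principal. We may therefore assume that $R/\M$ is finite, of characteristic $p$.

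\textit{(1)} Suppose that $\M:\M=R$, and let $x\in K^\times$. After possibly inverting $x$, we have $\M^Nx\subseteq R$. If $\M$ is not principal then $R:\M=\M:\M=R$, and so $x\in R$. If $\M=\pi R$, take $m\geq0$ minimal with $\pi^mx\in R$. Either $m=0$, or $\pi^mx$ is a unit and $x^{-1}\in R$.

\textit{(2)} Suppose that $R$ has finite breadth $b$. Then $\OO/\m_\OO$ has dimension at most $b$ over $R/\M$, so it is finite. The valuation $v$ of $\OO$ is non-trivial and henselian, so Fact \ref{F:AJ} applies. Let $m$ be as in the proof of Theorem \ref{T:divided}, and choose $k$ with $kv(x)>mv(p)$ for all $x\in\M$. For such $x$ we have $p^m\notin x^kR$, and hence $x^{km}\in pR$. Any finitely many elements of $\M$ lie in an ideal generated by $b$ of them, so $\M^{bkm}\subseteq pR$. Each $\M^i/\M^{i+1}$ has dimension at most $b$. Hence $R/pR$ is finite and $\M$ is finitely generated.

Conversely, suppose that $\M$ is finitely generated. The primes are linearly ordered, so $\M=\sqrt{\pi R}$ for one of the generators $\pi$, and then $R/\pi R$ is finite. By Lemma \ref{L:N}, a finitely generated ideal $A$ has an $n$-generated submodule $A'$ of finite index. Since $[\pi A:\pi A']=[A:A']$,
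\[|A/\M A|\leq|A/\pi A|=|A'/\pi A'|\leq|R/\pi R|^n.\]
By Nakayama's lemma, this bounds the length of irredundant tuples.
\end{proof}

\begin{corollary}\label{C:compare}
Let $W$ be a valuation ring of $K$ such that $(K,R,W)$ is inp-minimal or dp-finite. Then $W$ is comparable with the integral closure of $R$, and $R\subseteq W$ if $R/\M$ is finite. In the inp-minimal case $W$ is comparable with $R$.
\end{corollary}
\begin{proof}
The definable ring $W\cap\OO$ is local, so $W$ and $\OO$ are comparable. If $R/\M$ is infinite, then $\OO$ is the integral closure of $R$, and $\OO=R$ in the inp-minimal case.

Suppose that $|R/\M|=q$ is finite. We may assume that $W\subseteq\OO$, and then $\M\subseteq\m_\OO\subseteq W$. Every $x\in R$ satisfies $x^q-x\in\M$, so it is integral over $W$ and lies in $W$.
\end{proof}

\section{Overrings of Finite Breadth}\label{S:overrings}
We return to an arbitrary infinite domain $R$ of burden at most $n$.

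\begin{theorem}\label{T:main}
There are a definable overring $T$ of $R$ of breadth at most $n$ and $M\geq1$ such that $\fj^MT\subseteq R$.
\end{theorem}

This gives part \textit{(1)} of the main theorem, with $I=R:T$, since the image of $\fj$ in $R/I$ is nilpotent and of finite index.

If $\fj=R$ we take $T=R$. The conclusion is a first order condition on the parameters defining $T$. So for the rest of the section we assume that $\fj\neq R$ and that $R$ is $\aleph_0$-saturated.

The plan is as follows. We first find an ideal of $R$ modulo which $R$ is close to a product of nilpotent thickenings of valuation rings. We then lift these valuation rings with bounded denominators, and show that the lifts generate a ring of breadth at most $n$. The use of a maximal irredundant tuple in the first step is modelled on Johnson's use of maximal cubes in lattices of subgroups \cite{Joh20a}.

Given pairwise incomparable primes $\q_1,\dots,\q_t$ of $R$, we use the following notation. Let $\Sigma=R\setminus\bigcup_i\q_i$, let $S=\Sigma^{-1}R$, and let $\fQ$ be the Jacobson radical of $S$. Then
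\[S/\fQ=\prod_i\kappa_i\quad\text{and}\quad S/\fQ^n=\prod_iB_i,\]
where $\kappa_i=\Frac(R/\q_i)$ and $B_i=R_{\q_i}/\q_i^nR_{\q_i}$. Let $\Lambda_i$ be the image of $R$ in $B_i$, and let $R'\subseteq S$ be the preimage of $\prod_i\Lambda_i$. Let $e_i\in R'$ be a lift of the $i$-th primitive idempotent of $\prod_iB_i$.

\begin{proposition}\label{P:primes}
There are pairwise incomparable primes $\q_1,\dots,\q_t$ of infinite index, and $L\geq1$, such that:
\begin{enumerate}
\item $\fQ^n\subseteq R$;
\item each $R/\q_i$ is either a field or a local ring with finite residue field, and $\fj^LV\subseteq R/\q_i$ for every valuation ring $V$ of $\kappa_i$ dominating $R/\q_i$;
\item $R'$ is definable and $\fj^LR'\subseteq R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the finite nonempty sets of primes of infinite index which contain all the maximal ideals of infinite index. By Corollary \ref{C:local}, the corresponding rings $S$ have breadth at most $n$. Choose such a set $\{\q_1,\dots,\q_t\}$ for which the breadth $r$ of $S$ is maximal, and subject to this with $t$ minimal. No prime of infinite index contains two of the $\q_i$, since we could replace both by it. In particular the $\q_i$ are pairwise incomparable, and a maximal ideal properly containing some $\q_i$ has finite index.

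Write $\fj^{[k]}$ for the ideal generated by the $k$-th powers of the elements of $\fj$. We claim that $R$ has breadth at most $r$ up to $\fj^{[k]}$ for some $k\geq 1$. If not, saturation gives $a_0,\dots,a_r\in K$ and $x_0,\dots,x_r\in\fj$ such that no power of $x_i$ lies in $I_i=\{x\in R\mid xa_i\in\sum_{j\neq i}Ra_j\}$. Each $I_i$ is then contained in a prime omitting $x_i$, which has infinite index. Adding these primes to our set makes $a_0,\dots,a_r$ irredundant over the new ring $S$, contradicting the choice of $r$. Fix such a $k$, put $\fc=\fj^{[k]}$, and choose $c\in\fc\cap\Sigma$.

\textit{(1)} Let $a_1,\dots,a_r$ be irredundant over $S$, and put $A=\sum_iRa_i$. Let $y\in\fQ A$ and apply the claim to $y,a_1,\dots,a_r$. By Nakayama's lemma over $S$, we cannot have $ca_i\in Ry+\sum_{j\neq i}Ra_j$. So $cy\in A$. Thus $\fQ A=c\fQ A\subseteq A$, and the elements of $\fQ$ are integral over $R$. By Lemma \ref{L:power}, $\fQ^n\subseteq\fQ^r\subseteq R$.

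\textit{(2)} Fix $i$ and put $\bar R=R/\q_i$. By Nakayama's lemma, the semisimple $S$-module $SA/\fQ A$ has length at least $r$ and contains a copy of $\kappa_i$. So it contains a direct sum $\kappa_i\oplus Sw_1\oplus\dots\oplus Sw_{r-1}$ with all $w_j\neq0$. Given $x\in\kappa_i$, apply the claim to lifts in $SA$ of $1,x,w_1,\dots,w_{r-1}$. No $cw_j$ is in the span of the other elements, so $\fc x\subseteq\bar R$ or $\fc\bar R\subseteq\bar Rx$. It follows that
\begin{equation}\label{E:dichotomy}
\fc^2x\subseteq\bar R\quad\text{or}\quad x^{-1}\in\bar R,\qquad\text{for every }x\in\kappa_i^\times.
\end{equation}
Indeed, if $\fc c'x\not\subseteq\bar R$ for some $c'\in\fc\bar R$, then $0\neq c'\in\bar Rc'x$.

Suppose that $\q_i$ lies in two maximal ideals $\M_1\neq\M_2$. Choose $y\in1+\M_2$ lying in all the other maximal ideals of $R$. Then $y(1-y)\in\fj$. Put $x=(y/(1-y))^{2k+1}\in\kappa_i^\times$. Reducing modulo $\M_1$ shows that $x^{-1}\notin\bar R$, and reducing modulo $\M_2$ shows that $(y(1-y))^{2k}x=y^{4k+1}/(1-y)\notin\bar R$. This contradicts \eqref{E:dichotomy}, so $\bar R$ is local.

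Let $V$ dominate $\bar R$. If $x\in V$ and $x^{-1}\in\bar R$, then $x\in\bar R$. So \eqref{E:dichotomy} gives $\fc^2V\subseteq\bar R$. As $V$ is a valuation ring, $\fj^{[m]}V=\fj^mV$ for all $m$. Hence $\fj^{2k}V\subseteq\bar R$.

\textit{(3)} By \textit{(1)}, $R'=R+\sum_iRe_i$, so it is definable. Every prime containing $\q_i^n+\prod_{l\neq i}\q_l^n$ has finite index. So for $z\in\fj$ we can write some power $z^m$ as $a+b$ with $a\in\q_i^n$ and $b\in\prod_{l\neq i}\q_l^n$, and then $z^me_i\in b+\fQ^n\subseteq R$. By saturation, there is $m$ with $\fj^{[m]}R'\subseteq R$.

With $V$ and $\bar R$ as in \textit{(2)}, we have $\fj^{m+2k}V=\fj^{[m]}\fj^{2k}V\subseteq\fj^{[m]}\bar R$. So $\fj^{m+2k}\subseteq\fj^{[m]}+\q_i$ for each $i$. Put $L=(m+2k)tn$. Then $\fj^L\subseteq\fj^{[m]}+\fQ^n$, and hence $\fj^LR'\subseteq R$. This $L$ also works in \textit{(2)}.
\end{proof}

Fix $\q_1,\dots,\q_t$ and $L$ as in the proposition. Each $\Lambda_i$ is local. If $\q_i$ is maximal, then $\Lambda_i=B_i$. Otherwise, $\fj\Lambda_i$ is the maximal ideal of $\Lambda_i$, and it has finite index.

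Let $R_i\subseteq R_{\q_i}$ be the preimage of $\Lambda_i$. It is a local ring containing $R'$, and it is the localization of $R'$ at the preimage of the maximal ideal of $\Lambda_i$. To see this, write an element of $R_i$ as $a/s$ with $a,s\in R$ and $s\notin\q_i$. Multiply $a$ and $s$ by an element of $S$ whose image is $s^{-1}$ in $B_i$ and $0$ in the other factors. Both products lie in $R'$, and the second maps to $1$ in $\Lambda_i$. In particular, $R_i$ is definable.

In the next two lemmas we fix $i$ and write $B,\Lambda,\kappa$ for $B_i,\Lambda_i,\kappa_i$. Let $\fn$ be the maximal ideal of $B$, so that $\fn^n=0$, and put $\fn_0=\fn\cap\Lambda$. A bar denotes the image in $\kappa$.

\begin{lemma}\label{L:bounded}
Let $D$ be a subring of $\kappa$ and $\fb$ an ideal of $\Lambda$ with $\bar\fb D\subseteq\bar\Lambda$. Let $X=\{x\in B\mid\bar x\in D,\ \fb x\subseteq\Lambda\}$. Then $\fb^{2n}\Lambda[X]\subseteq\Lambda$.
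\end{lemma}
\begin{proof}
Let $x_1,\dots,x_d\in X$ and $b\in\fb$. Choose $\lambda_j\in\Lambda$ with $\bar\lambda_j=\bar b\bar x_1\cdots\bar x_j$ and $\lambda_0=b$. Then
\[bx_1\cdots x_d=\lambda_d+\sum_{j=1}^d(\lambda_{j-1}x_j-\lambda_j)x_{j+1}\cdots x_d,\]
and $\fb(\lambda_{j-1}x_j-\lambda_j)\subseteq\fn_0$. So $\fb^2\Lambda[X]\subseteq\Lambda+\fn_0\Lambda[X]$. Iterating $n$ times gives the result.
\end{proof}

\begin{lemma}\label{L:lift}
Let $V$ be a valuation ring of $\kappa$ dominating $\bar\Lambda$. For all large $M$, every element of $V$ has a lift $x\in B$ with $\fj^Mx\subseteq\Lambda$.
\end{lemma}
\begin{proof}
We may assume that $\q_i$ is not maximal. Let $\fa=\fj\Lambda$, let $p$ be the characteristic of $\Lambda/\fa$, and let $\p=\bar\fa V$, a nonzero proper ideal of $V$. Since $\fn_0^n=0$, for any ideal $\fb$ of $\Lambda$,
\begin{equation}\label{E:nil}
\bar\fa^m\subseteq\bar\fb\quad\text{implies}\quad\fa^{mn}\subseteq\fb.
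\end{equation}

\emph{Case 1: $\p\neq\p^2$.} Choose $\pi\in\fa$ with $\bar\pi\notin\p^2$. Then $\p^2\subseteq\bar\pi V$, so $\bar\fa^{L+2}\subseteq\bar\pi\bar\fa^LV\subseteq\bar\pi\bar\Lambda$. By \eqref{E:nil}, $\pi^L\Lambda$ contains a power of $\fa$. Every element of $V$ has a lift in $\pi^{-L}\Lambda$, so we are done.

\emph{Case 2: $\p=\p^2$.} Then $\p$ is prime, and it is the maximal ideal of the valuation ring $V'=V_\p\supseteq V$. Also $\p=\p^L\subseteq\bar\Lambda$, so $\p=\bar\fa$. By \eqref{E:nil}, $\fa^n=\fa^{2n}$, and therefore
\[\Lambda'=\{x\in B\mid\fa^nx\subseteq\Lambda\}\]
is a ring. For $x\in\Lambda'$ we have $\bar x\p=\bar x\p^2\subseteq\p$, so $\bar x\in V'$. Hence $k'=\bar\Lambda'/\p$ is a subring of the field $k=V'/\p$, which has characteristic $p$. It is enough to prove that $k'=k$.

We first find a power $q$ of $p$ such that $k'$ contains the $q$-th power of every element of $k$. Let $U=\fa\setminus\fn$. Since $\bar p\in\p=\p^2$, there is $c_0\in U$ with $\bar p\in\bar c_0\p\subseteq\bar c_0\bar\Lambda$, and then $p^n\in c_0\Lambda$. So we can choose a power $q\geq n$ of $p$ such that $\binom{q}{j}\in c_0^n\Lambda$ for $0<j<n$.

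Let $a\in V'$. For each $c\in U$ we have $\bar cV'\subseteq\p\subseteq\bar\Lambda$, so $a$ has a lift $x_c\in c^{-1}\Lambda$. By Lemma \ref{L:bounded}, all powers of $x_c$ lie in $c^{-2n}\Lambda$. Put $x=x_{c_0}$ and $u=x-x_c$. Then $u\in\fn$ and $cc_0u\in\Lambda$, so
\[x^q=x_c^q+\sum_{0<j<n}\binom qjx_c^{q-j}u^j\in c^{-3n}\Lambda.\]
Let $\fb$ be the ideal generated by $\{c^{3n}\mid c\in U\}$. Then $\bar\fb\supseteq\bar\fb\p=\p^{3n+1}=\bar\fa$, so $\fa^n\subseteq\fb$ by \eqref{E:nil}. Hence $x^q\in\Lambda'$, as required.

It follows that $k'$ is a field and that $k/k'$ is purely inseparable. The preimage of $\Lambda'$ in $R_{\q_i}$ is the definable overring $R_i:\fj^n$, and $k'$ is one of its residue fields. So $k'$ has finite burden. Fields of finite burden are perfect \cite[Section 4]{CKS15}, and thus $k'=k$.
\end{proof}

\begin{lemma}\label{L:breadth}
For each $i$, let $V_i$ be a valuation ring of $\kappa_i$ dominating $R/\q_i$. Let $T$ be a ring with $R'\subseteq T\subseteq S$ whose image in $S/\fQ$ is $\prod_iV_i$. Then $T$ has breadth at most $n$.
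\end{lemma}
\begin{proof}
For $y\in T\cap\fQ$ we have $(1-y)^{-1}\in1+y+\dots+y^{n-1}+\fQ^n\subseteq T$. So the Jacobson radical $J$ of $T$ is the preimage of $\prod_i\m_{V_i}$.

Suppose that a $T$-module $A\subseteq K$ is generated by an irredundant $(n+1)$-tuple. By Nakayama's lemma, $A/JA$ has length at least $n+1$. With $\fQ^0=S$, put
\[A_d=A\cap\fQ^dA\quad\text{and}\quad G_d=A_d/A_{d+1}.\]
Then $G_d$ embeds in $\fQ^dA/\fQ^{d+1}A$, so $G_d=\bigoplus_iG_{d,i}$ with $G_{d,i}$ a torsion-free $V_i$-module. Since $A_0=A$ and $A_n\subseteq JA$, the $A_d$ induce a filtration of $A/JA$ whose factors are quotients of
\[G_d/JG_d=\bigoplus_iG_{d,i}/\m_{V_i}G_{d,i},\qquad0\leq d<n.\]
If $\q_i$ is maximal then $e_iS\subseteq R'$, so $e_i\fQ\subseteq J$ and $e_iA_1\subseteq JA$. For such $i$, only $d=0$ contributes to the filtration. We can therefore choose $b_0,\dots,b_n\in A$ and pairs $(d_\nu,i_\nu)$, with $d_\nu<n$, such that:
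\begin{itemize}
\item $b_\nu\in A_{d_\nu}$, and its class $\bar b_\nu\in G_{d_\nu}$ lies in $G_{d_\nu,i_\nu}$;
\item the $\bar b_\nu$ with a given pair $(d,i)$ are linearly independent in $G_{d,i}/\m_{V_i}G_{d,i}$;
\item $d_\nu=0$ whenever $\q_{i_\nu}$ is maximal.
\end{itemize}

Take $c\in\fj^N\cap\Sigma$ and put $s=c^2$. By Lemma \ref{L:N}, there is a relation
\[\sum_\nu\rho_\nu s^{n-d_\nu}b_\nu=0,\qquad\rho_\nu\in R,\]
with $\rho_\mu=c$ for some $\mu$. Let $(d,i)=(d_\mu,i_\mu)$, and divide the relation by $s^{n-d}$. The terms with $d_\nu>d$ then lie in $\fQ^{d+1}A$. The terms with $d_\nu<d$ add up to $sy$ for some $y\in A$, and $y=0$ if $d=0$. The relation forces $y\in\fQ^dA$, so $y\in A_d$. Projecting to $G_{d,i}$, we get
\[\sum_{(d_\nu,i_\nu)=(d,i)}\rho_\nu\bar b_\nu=-s\bar y.\]
Divide by a coefficient $\rho_\nu$ of least valuation in $V_i$; it is nonzero in $V_i$ and divides $c$. The left side is then not in $\m_{V_i}G_{d,i}$. The right side is $0$ if $d=0$. If $d>0$ it lies in $cG_{d,i}$, and $c\in\m_{V_i}$ because $\q_i$ is not maximal. In both cases we have a contradiction.
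\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:O}, applied to $R_i$, there is a definable valuation ring $W_i$ of $K$ dominating $R_i$. Its maximal ideal contains $\q_i^nR_{\q_i}$, and hence $\q_iR_{\q_i}$. So $W_i\cap R_{\q_i}$ is the preimage of a subring $V_i$ of $\kappa_i$. This $V_i$ is a valuation ring of $\kappa_i$ and dominates $R/\q_i$. Choose $M\geq L$ which works in Lemma \ref{L:lift} for every $V_i$, and consider the definable $R$-module
\[X=\Big\{x\in\bigcap_iW_i\ \Big|\ \fj^Mx\subseteq R'\Big\}.\]
It contains $R'$, and it is contained in $S$ because $\fj$ meets $\Sigma$. It is the preimage in $S$ of the product of the sets $\{x\in B_i\mid\bar x\in V_i,\ \fj^Mx\subseteq\Lambda_i\}$. By Lemma \ref{L:lift}, the image of $X$ in $S/\fQ$ is $\prod_iV_i$. So the ring $T_0=R[X]$ has breadth at most $n$, by Lemma \ref{L:breadth}. By Lemma \ref{L:bounded}, $\fj^{2nM}T_0\subseteq R'$, and hence the conductor $I=R:T_0$ contains $\fj^{2nM+L}$.

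It remains to achieve definability. Put $Y=X^2\cap\fQ$. As $X\subseteq X^2$ have the same image in $S/\fQ$, we have $X^2=X+Y$, and so $T_0=X+YT_0$. Iterating, and using $Y^nT_0\subseteq\fQ^n\subseteq R$, we get
\[T_0=X+YX+\dots+Y^{n-1}X+Y^nT_0\subseteq X^{2n}.\]
So $I$ is the set of $y\in K$ such that $yx_1\cdots x_{2n}\in R$ for all $x_1,\dots,x_{2n}\in X$, and it is definable. The definable ring $T=I:I$ contains $T_0$, so it has breadth at most $n$. Finally, $\fj^{2nM+L}T\subseteq I\subseteq R$.
\end{proof}

\section{Examples}\label{S:examples}
In the first two examples, the valued field $K_0$ is dp-minimal by the classification in \cite{Joh23a}. By subadditivity, a ring definable on a subset of $K_0^n$ has dp-rank at most $n$. The first example shows that the numerical bounds are attained.

\begin{example}
Let $K_0=\C((s))((u))$, with valuation ring $V_0=\C[[s]]+u\,\C((s))[[u]]$. Let $t^n=u$, and put
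\[R=V_0[t]=\sum_{i<n}\C[[s]]t^i+t^n\,\C((s))[[t]].\]
This domain is free of rank $n$ over $V_0$, so it has dp-rank at most $n$. The elements $s^{n-1-i}t^i$, for $i<n$, are irredundant, as one sees in the quotient $\C[[s]][t]/(t^n)$. The residue field is $\C$, so $\fj=R$. Hence $R$ has breadth and dp-rank exactly $n$, and $T=R$ is the only choice in Theorem \ref{T:main}. For the prime $\p=R\cap t\,\C((s))[[t]]$ we have $t^{n-1}/s\in\p^{n-1}R_\p\setminus R$. So the exponent in Theorem \ref{T:divided} is optimal.
\end{example}

The next example shows that Theorem \ref{T:inp} has no direct analogue in dp-rank $2$.

\begin{example}
Let $p$ be odd, and let $K_0=\F_p^{alg}((t^{\Z[1/p]}))$, with valuation $v$ and valuation ring $V_0$. Let $\theta=t^{1/2}$, and let $V$ be the valuation ring of $K=K_0(\theta)$. Put
\[\M=\{t(x+\theta x^p)\mid x\in V_0\}+t^2V\quad\text{and}\quad R=\F_p+\M.\]
Then $R$ is a domain with fraction field $K$, of dp-rank at most $2$. We claim that no ideal of an overring of finite breadth is commensurable with $R$.

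Suppose that $a\in K$ stabilizes a group commensurable with $R$. Then the $x\in V_0$ with $at(x+\theta x^p)\in\M$ form a subgroup $G$ of finite index, so the elements of $G$ have infinitely many residues. In particular $G$ contains a unit, which gives $v(a)\geq0$. Write $a=\alpha+\beta\theta$ with $\alpha,\beta\in K_0$, so that $v(\alpha)\geq0$ and $v(\beta\theta)>0$. For $x\in G$ there is $y\in V_0$ with
\[(\alpha x+\beta tx^p)+\theta(\beta x+\alpha x^p)\equiv y+\theta y^p\pmod{tV}.\]
Comparing coordinates gives $v(y-\alpha x)>0$, and then $v(\beta x+(\alpha-\alpha^p)x^p)>0$. As $x$ takes infinitely many residues, $v(\alpha-\alpha^p)>0$. Thus $a\in\F_p+\m_V$.

Any $\F_p$-linearly independent tuple from $\F_p^{alg}$ is irredundant over $\F_p+\m_V$, and so over its subrings. This proves the claim. By Theorem \ref{T:inp}, the dp-rank of $R$ is exactly $2$.
\end{example}

We end with a construction that starts from an algebraically closed field $k$ of characteristic $p$ and a nonzero additive subgroup $H\subseteq k$. Let $V$ be the valuation ring of $k((t^\Q))$, and put
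\[R_H=\F_p+Ht+t\m_V.\]
This ring is definable in the valued field $k((t^\Q))$ with a predicate for $H$ on the residue field. By Touchard's transfer theorem \cite[Section 3]{Tou23}, an algebraically closed non-trivially valued field with extra structure on the residue field has the same burden as its residue field. So the burden of $R_H$ is at most that of $(k,H)$.

\begin{example}
We show that the finite index in Theorem \ref{T:inp} is needed. Let $\chi:k\to\F_p$ be a generic additive character (compare \cite{Hru21}). This means that $\chi$ maps $Z$ onto $\F_p^m$, for every irreducible locally closed $Z\subseteq k^m$ on which no nonzero $\F_p$-linear form is constant. This is a first order condition, and it holds in every existentially closed pair $(k,\chi)$. By compactness, any small extension of an algebraically closed substructure of a saturated model embeds over it into that model. Hence isomorphisms between algebraically closed substructures are elementary.

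Algebraic independence satisfies the Kim--Pillay axioms \cite{KP97} in this theory. Only the independence theorem needs an argument. Let $A,B,C$ be algebraically closed fields, independent over an algebraically closed subfield $E$. We must glue compatible characters of $(AB)^{alg}$, $(AC)^{alg}$ and $(BC)^{alg}$. Suppose that $x+y+z=0$, with $x,y,z$ in these three fields respectively. The field type of $C$ over $(AB)^{alg}$ is finitely satisfiable in $E$, so $x=a-b$ with $a\in A$ and $b\in B$. Then $y+a=b-z$ lies in $(AC)^{alg}\cap(BC)^{alg}=C$. So the values of the three characters at $x,y,z$ add up to $0$, and the characters have a common extension.

Thus $(k,\chi)$ has SU-rank $1$ and is inp-minimal. With $H=\ker\chi$, the domain $R_H$ is inp-minimal. Suppose that an ideal $I$ of a valuation overring is a subgroup of finite index in $R_H$. The valuation ring contains $\F_p^{alg}$. So the image of $I\cap tV$ in $tV/t\m_V\cong k$ is an $\F_p^{alg}$-subspace of finite index, and it equals $k$. But this image is contained in $H\neq k$. Hence $R_H$ is not the preimage of a finite subring of a quotient of a valuation overring. Its residue field is finite, so in particular it is not a valuation ring.
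\end{example}

\begin{remark}
The subring of $T/I$ in the main theorem can carry structure which is not algebraic. Let $(k,H)$ be one of the red fields of \cite{BMZ07}, a field of Morley rank $2$ with an additive subgroup of rank $1$. Then $R_H$ has burden at most $2$. If $\M$ is its maximal ideal, then $\M:\M=F+\m_V$, where $F=\{a\in k\mid aH\subseteq H\}$ is a stable domain and hence a field. So $\m_V$ and $V=\m_V:\m_V$ are definable in $R_H$, and the pure ring $R_H$ interprets $(k,H)$.
\end{remark}

\end{document}
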